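\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the orbit map formula for spaces of regular sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
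Let $U$ be the space of regular sections of a $G$-equivariant holomorphic vector bundle. A.~Gorinov and N.~Konovalov expressed the pullbacks of the linking classes of $U$ along an orbit map $G\to U$ through the equivariant Euler class of a jet bundle. We derive their theorem, in its full generality, from one explicit homotopy. The argument gives an exact identity in integral cohomology. We also include short deductions of their criterion for $H^*(G,\Q)$ to split off $H^*(U,\Q)$, with a correction to one implication, and of their bounds on automorphism groups.
\end{abstract}
\maketitle

\section*{Introduction}

Let $E$ be a holomorphic vector bundle over a connected complex manifold $X$, and let $U$ be the space of its {\it regular} sections, i.e.\ those that meet the zero section transversally. If $E$ is equivariant under a topological group $G$ acting by holomorphic maps, then each $s\in U$ has an {\it orbit map} $O\colon G\to U$, $g\mapsto gs$.

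For $G=GL_{n+1}(\Co)$, $X=\PP^n(\Co)$ and $E=\Oh(d)$ with $d\geq 3$, C.~Peters and J.~Steenbrink \cite{PS03} showed that $O^*$ is onto in rational cohomology, and deduced that
\begin{equation}\label{division}\tag{$*$}
H^*(U,\Q)\cong H^*(G,\Q)\otimes H^*(U/G,\Q).
\end{equation}
A.~Gorinov \cite{Gor} used an integral version of this to bound automorphism groups. A.~Gorinov and N.~Konovalov~\cite{GK} then treated arbitrary equivariant bundles. Their main theorem calculates $O^*$ on the so-called linking classes, and it is the tool behind the bounds for Fano threefolds in \cite{Kon}. The purpose of this paper is to give a short proof of that theorem.

To state it, put $Y=\PP(E^*)$ and $n=\dim_{\Co}Y$, and let $F$ be the bundle of first jets of $\Oh_Y(1)$. (For a line bundle $E$ we get $Y=X$ and $F=J(E)$.) A section $s$ of $E$ is the same thing as a section of $\Oh_Y(1)$. Its jet $j(s)$ vanishes at $(x,[\xi])\in Y$ exactly when $s(x)=0$ and $\xi\circ d_xs=0$. So $s$ is regular if and only if $j(s)$ has no zeroes, and we obtain a map
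$$\ev\colon U\times Y\to F_0,\qquad \ev(s,x)=j(s)(x),$$
where $F_0$ is the complement of the zero section in $F$. The real rank of $F$ is $2n+2$, and $H^k(Y,\Z)=0$ for $k>2n$. Hence the Thom class of $F$ is the coboundary of a unique class $a_F\in H^{2n+1}(F_0,\Z)$. The {\it linking classes} are the slant products
$$\Lk(y)=-\ev^*(a_F)/y\in H^*(U,\Z),\qquad y\in H_*(Y,\Z).$$

Let $Y\xrightarrow{\alpha}Y_{hG}\xrightarrow{\beta}BG$ be the Borel fibration, and let $e_G(F)\in H^{2n+2}_G(Y,\Z)$ be the equivariant Euler class. We write $\bar\gamma\colon\widetilde H^*(BG)\to H^{*-1}(G)$ for the cohomology suspension and $S\colon H_G^{2n+2}(Y)\to H^{2n+1}(G\times Y)$ for its analogue with parameters in $Y$ (Definition~\ref{defS}). Finally, $\iota\colon G\to G$ is the inversion.

\begin{varthm}\label{A}
Let $O\colon G\to U$ be an orbit map and let $y\in H_*(Y,\Z)$.
\begin{enumerate}
\item In $H^*(G,\Z)$ we have
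$$O^*(\Lk(y))=-\iota^*\big(S(e_G(F))/y\big).$$
In particular, $O^*(\Lk(y))=S(e_G(F))/y$ modulo classes that are decomposable over $\Q$.
\item Suppose that $G$, $X$, $E$ and the actions are algebraic, $G$ is connected and affine, and $X$ is compact. Then $e_G(F)=\sum_i\beta^*(a_i)b_i$ for some $a_i\in\widetilde H^*(BG,\Q)$ and $b_i\in H^*_G(Y,\Q)$. For every such decomposition we have in $H^*(G,\Q)$
$$O^*(\Lk(y))=S(e_G(F))/y=\sum_i\langle\alpha^*(b_i),y\rangle\,\bar\gamma(a_i).$$
\end{enumerate}
The same holds with $U$ replaced by any $G$-stable subset.
\end{varthm}

This contains \cite[Theorem A]{GK} and its general form \cite[Theorem 2.2.11]{GK}. The exact integral identity in part~1 is a slight strengthening.

The only earlier proof we know of is the one in \cite[Sections 1 and 2]{GK}. It introduces a secondary equivariant Euler class on a homotopy coequaliser and compares it with $a_F$ through the transgression in a sphere bundle, whose sign is found in an appendix. It then relates the outcome to the orbit map up to decomposable classes, and in the algebraic case removes these by comparing Hodge weights. We need none of these steps. Instead, we calculate $e_G(F)$ with a section that extends $j(s)$ from the fibre $Y\subset Y_{hG}$. Pulled back to $G\times Y\subset EG\times Y$, this section reads
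$$(g,x)\mapsto g^{-1}j(s)(gx)=j(g^{-1}s)(x),$$
which is the orbit of $s$ parametrised by $g^{-1}$. Part~1 then amounts to the naturality of the coboundary map. Part~2 needs in addition two classical facts that are also used in \cite{GK}: suspensions are primitive, and smooth compact varieties are equivariantly formal.

The tools are old. The description of the suspension by a map of pairs is due to J.-P.~Serre \cite{S51}, and the Euler class relative to a section comes from obstruction theory, see M.~Kervaire \cite{Ker57}. The definition of $\Lk$, the map $S$ and the product formula for $S$ (Lemma~\ref{product}) are from \cite{GK}; we describe $S$ differently, which makes that formula immediate. For the related use of equivariant classes to find relations in the cohomology of quotients see \cite{FNR06} and \cite{DG}.

\smallskip

For completeness we also deduce the two consequences stated in the introduction of \cite{GK}. In both of them we make the assumptions of part~2 of Theorem~\ref{A}, and we further suppose that $G$ is reductive, that $U$ is the complement of a hypersurface in $\Gamma(X,E)$, and that the jets $j(s)$, $s\in\Gamma(X,E)$, generate $F$. Let $U/G$ be the categorical quotient, and let $\Lambda^*\subset H^*(G,\Q)$ be the subring generated by the classes $\sum_i\langle\alpha^*(b_i),y\rangle\bar\gamma(a_i)$, $y\in H_*(Y,\Z)$.

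\begin{varthm}\label{B}
The ring $\Lambda^*$ is contained in $H^*(G,\Z)/\mathrm{torsion}$. The following conditions are equivalent, and they imply that $U/G$ is a geometric quotient.
\begin{enumerate}
\item The index of $\Lambda^*$ in $H^*(G,\Z)/\mathrm{torsion}$ is finite.
\item Some mixed Hodge substructure of $H^*(U,\Q)$ is taken isomorphically onto $H^*(G,\Q)$ by every $O^*$.
\item All stabilisers $G_s$, $s\in U$, are finite, and there is an isomorphism \eqref{division} of rings, mixed Hodge structures and $H^*(U/G,\Q)$-modules.
\item The map $O^*\colon H^*(U,\Q)\to H^*(G,\Q)$ is onto.
\end{enumerate}
\end{varthm}

In \cite[Theorem B]{GK} the finiteness of the stabilisers is listed as a consequence and is not part of condition~3. An example in Section~\ref{secquadric} shows that without it condition~3 does not imply the others. This does not affect \cite[Theorem 3.3.1]{GK}, the version used in the applications.

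\begin{varthm}\label{C}
Suppose that $m=[H^{\dim G}(G,\Z):\Lambda^{\dim G}]$ is finite, and let $s\in U$.
\begin{enumerate}
\item The order of $G_s$ divides $m$.
\item If $G$ is semi-simple and $E$ is a line bundle, then the order of the subgroup of $G$ that preserves the zero locus of $s$ divides $m\cdot\langle c_n(F),[X]\rangle$.
\end{enumerate}
\end{varthm}

Here is the plan of the paper. Section~\ref{secsusp} contains the key calculation, Proposition~\ref{key}, and Section~\ref{secorbit} completes the proof of Theorem~\ref{A}. In Section~\ref{secappl} we deduce Theorems~\ref{B} and~\ref{C}, following \cite{PS03} and \cite[Section 3]{GK} with a few shortcuts. Section~\ref{secex} gives two examples.

\smallskip

{\bf Notation.} We use singular cohomology with the sign conventions of \cite{Sp81}, and $\delta$ denotes the coboundary map of a pair. A vector bundle and its total space are denoted by the same letter. Dimensions of varieties are complex. A class in $H^{>0}(G,\Q)$ is {\it decomposable} if it is the restriction to the diagonal of a class on $G\times G$ that vanishes on $G\times 1$ and $1\times G$. For $G$ path connected with finite Betti numbers these are the sums of products of classes of positive degree. With infinite Betti numbers one has to allow infinite sums, here as in the K\"unneth argument of \cite[Section 2.1]{GK}.

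\section{Suspension of equivariant classes}\label{secsusp}

In this section $G$ is any topological group and $Y$ is any $G$-space. In Section~\ref{secS} we define the map $S$ and evaluate it on products. In Section~\ref{seceuler} we evaluate it on Euler classes.

We take for $EG$ Milnor's infinite join, with points $e=\sum_{i\geq 0}t_ig_i$ and $G$ acting on the right. Let $e_0$ be the point with $t_0=1$, $g_0=1$. We identify $G$ with $e_0G\subset EG$, and we fix a homotopy $h_\tau\colon EG\to EG$ with $h_0\equiv e_0$ and $h_1=\id$. The points of $Y_{hG}$ are written $[e,x]$, with $[eg,x]=[e,gx]$. We view $Y$ as a subspace of $Y_{hG}$ via $\alpha(x)=[e_0,x]$.

\subsection{The map $S$}\label{secS}
The coefficients in this subsection are $\Z$ or $\Q$. The quotient map is a map of pairs
$$q\colon(EG\times Y,\,G\times Y)\to(Y_{hG},\,Y).$$
Since $EG$ is contractible, $\delta\colon H^{k-1}(G\times Y)\to H^k(EG\times Y,G\times Y)$ is onto with kernel $1\times H^{k-1}(Y)$. So the following definition makes sense.

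\begin{dfn}\label{defS}
For $z\in H^k(Y_{hG},Y)$, let $S(z)\in H^{k-1}(G\times Y)$ be the unique class that vanishes on $1\times Y$ and satisfies $\delta S(z)=q^*(z)$. When $Y$ is a point we write $\bar\gamma$ for $S$; this is Serre's cohomology suspension.
\end{dfn}

If $H^{k-1}(Y)=H^k(Y)=0$, then $H^k(Y_{hG},Y)=H^k_G(Y)$, so $S$ is defined on $H^k_G(Y)$.

\begin{lmm}\label{product}
For $a\in H^*(BG,pt)$ and $b\in H^*_G(Y)$ we have $S(\beta^*(a)b)=\bar\gamma(a)\times\alpha^*(b)$.
\end{lmm}

\begin{proof}
By the definition of $\bar\gamma$ we have $q^*\beta^*(a)=\delta\bar\gamma(a)\times 1$. As $EG$ is contractible, $q^*(b)=1\times\alpha^*(b)$. The product of these two classes is $\delta(\bar\gamma(a)\times\alpha^*(b))$, and $\bar\gamma(a)\times\alpha^*(b)$ vanishes on $1\times Y$.
\end{proof}

\begin{rmk}\label{compare}
Our $S$ and $\bar\gamma$ are the maps of \cite[Section 1.2]{GK}; this is needed only to match the statements. There one attaches $G\times Y\times[0,1]$ to $Y$ by $(g,x,0)\sim x$ and $(g,x,1)\sim gx$, and maps the resulting space $C$ to $Y_{hG}$ by $(g,x,\tau)\mapsto[h_\tau(g),x]$. One then pulls $z$ back to $H^k(C,Y)\cong H^{k-1}(G\times Y)$. Under this isomorphism a class $c$ on $G\times Y$ corresponds to the coboundary, in the cylinder, of the class equal to $c$ at $\tau=1$ and to $0$ at $\tau=0$. On the cylinder the map to $Y_{hG}$ is $q\circ\eta$, where $\eta(g,x,\tau)=(h_\tau(g),x)$. So $z$ pulls back to $\eta^*\delta S(z)=\delta\eta^*S(z)$. This corresponds to $S(z)$, because $\eta$ is the identity at $\tau=1$ and lands in $1\times Y$ at $\tau=0$. When $Y$ is a point, $q\circ\eta$ induces the canonical map $\Sigma G\to BG$ that defines $\bar\gamma$ in \cite{GK}.
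\end{rmk}

\subsection{Suspension of the Euler class}\label{seceuler}
Now the coefficients are $\Z$. Let $F$ be a $G$-equivariant real vector bundle of rank $r$ over $Y$ with a $G$-invariant orientation. Let $u_G\in H^r(F_{hG},(F_0)_{hG})$ be the Thom class of the bundle $F_{hG}\to Y_{hG}$. It restricts to the Thom class $u\in H^r(F,F_0)$, and its pullback along the zero section is by definition $e_G(F)$. Assume that $H^{r-1}(Y)=H^r(Y)=0$. Then $u=\delta a_F$ for a unique $a_F\in H^{r-1}(F_0)$.

\begin{prop}\label{key}
Let $\sigma$ be a nowhere vanishing section of $F$, and define $\psi\colon G\times Y\to F_0$ by $\psi(g,x)=g^{-1}\sigma(gx)$. Then
$$S(e_G(F))=\psi^*(a_F).$$
\end{prop}

\begin{proof}
We first extend $\sigma$ from $Y$ to $Y_{hG}$ by means of a cut-off function. For $e=\sum t_ig_i$ put
$$\Psi(e,x)=\max(2t_0-1,0)\cdot\psi(g_0,x)\in F_x,$$
which is understood to be $0$ if $t_0=0$. This is a map of pairs $(EG\times Y,G\times Y)\to(F,F_0)$ that extends $\psi$. It satisfies $\Psi(eg,x)=g^{-1}\Psi(e,gx)$, so $\tilde\sigma[e,x]=[e,\Psi(e,x)]$ is a well-defined section of $F_{hG}$, equal to $\sigma$ over $Y$. Like any section, $\tilde\sigma$ is homotopic to the zero section. Hence
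$$e_G(F)=\tilde\sigma^*(u_G)\quad\text{in}\quad H^r(Y_{hG},Y)=H^r_G(Y).$$

Now consider the homotopy of maps of pairs
$$(EG\times Y,\,G\times Y)\to(F_{hG},\,(F_0)_{hG}),\qquad (e,x)\mapsto[h_\tau(e),\Psi(e,x)].$$
At $\tau=1$ it is $\tilde\sigma\circ q$, and at $\tau=0$ it is $\Psi$ followed by the inclusion $F\subset F_{hG}$. Therefore
$$q^*(e_G(F))=\Psi^*(u)=\Psi^*(\delta a_F)=\delta\psi^*(a_F).$$
Finally, $\psi^*(a_F)$ vanishes on $1\times Y$ because $H^{r-1}(Y)=0$.
\end{proof}

\section{Linking classes and orbit maps}\label{secorbit}

We return to the notation of the Introduction and prove Theorem~\ref{A}. Part~1 is in Section~\ref{sectop} and part~2 in Section~\ref{secalg}. The arguments involve only the orbit of one section $s$, so they apply to any $G$-stable subset of~$U$.

\subsection{Topological groups}\label{sectop}

\begin{proof}[Proof of Theorem~\ref{A}, part 1]
Apply Proposition~\ref{key} to the jet bundle $F$ and $\sigma=j(s)$. Since $j$ is equivariant, $\psi(g,x)=\ev(g^{-1}s,x)$, i.e.\ $\psi=\ev\circ((O\circ\iota)\times\id)$. The slant product is natural, so
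$$S(e_G(F))/y=\psi^*(a_F)/y=\iota^*O^*(\ev^*(a_F)/y)=-\iota^*O^*(\Lk(y)).$$
As $\iota^2=\id$, this is the required identity.

Let $\mu$ be the multiplication of $G$. For $z\in H^{>0}(G,\Q)$ the class $w=\mu^*(z)-z\times1-1\times z$ vanishes on $G\times 1$ and $1\times G$. Its pullback along $g\mapsto(g,g^{-1})$ is $-z-\iota^*(z)$. Thus
\begin{equation}\label{antipode}
-\iota^*(z)-z\ \text{ is decomposable, and it is zero if $z$ is primitive (i.e.\ if $w=0$).}
\end{equation}
It remains to take $z=S(e_G(F))/y$, whose degree is $2n+1-\deg y>0$.
\end{proof}

\subsection{Algebraic groups}\label{secalg}
Let $G$ be connected affine, and let $Y$ be a smooth compact algebraic $G$-variety. We use two classical facts.
\begin{itemize}
\item[(a)] The image of $\bar\gamma$ in $H^*(G,\Q)$ is the space $P^*$ of primitive classes. It lies in odd degrees, and $H^*(G,\Q)$ is the exterior algebra on it \cite{Bor53}.
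\item[(b)] The map $\alpha^*\colon H_G^*(Y,\Q)\to H^*(Y,\Q)$ is onto. For a torus this holds because each $H^k(Y,\Q)$ is pure of weight $k$ \cite[Theorem 14.1]{GKM98}. The general case follows by averaging over the Weyl group.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{A}, part 2]
By (b) and the Leray--Hirsch theorem, $H^*_G(Y,\Q)$ is generated over $H^*(BG,\Q)$ by classes of degree $\leq 2n$. The degree of $e_G(F)$ is $2n+2$, so its coefficients in these generators have positive degree. This gives a decomposition $e_G(F)=\sum\beta^*(a_i)b_i$. For any such decomposition Lemma~\ref{product} yields
$$S(e_G(F))/y=\sum_i\big(\bar\gamma(a_i)\times\alpha^*(b_i)\big)/y=\sum_i\langle\alpha^*(b_i),y\rangle\,\bar\gamma(a_i).$$
This class is primitive by (a). So it equals $O^*(\Lk(y))$ by part~1 and \eqref{antipode}.
\end{proof}

\section{Applications}\label{secappl}

Here we prove Theorem~\ref{B} (Section~\ref{secquot}) and Theorem~\ref{C} (Section~\ref{secaut}), under the assumptions stated before Theorem~\ref{B}. Put $V=\Gamma(X,E)$, $N=\dim V$ and $D=V\setminus U$. The evaluation map extends to a surjection of vector bundles $\ev\colon V\times Y\to F$. Let $\widetilde D$ be its kernel. The projection $p\colon\widetilde D\to D$ is proper and onto, so the hypersurface $D$ is irreducible. The variety $U$ is affine and connected; in particular, all orbit maps are homotopic.

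\subsection{Quotients}\label{secquot}
The coefficients in this subsection are $\Q$. We use the basic properties of mixed Hodge structures \cite{PS08} and two results of P.~Deligne.
\begin{itemize}
\item[(c)] The space $P^k$ is a pure Hodge substructure of $H^k(G)$ of weight $k+1$ \cite[9.1.5]{Del74}. By (a) it follows that $P^k=W_{k+1}H^k(G)$ for $k>0$.
\item[(d)] The Borel--Moore homology $H_l^{BM}(Z)$ of a variety $Z$ has weights $\geq -l$. If $\widetilde Z\to Z$ is proper and onto with $\widetilde Z$ smooth, then the image of $H^{BM}_l(\widetilde Z)$ contains $W_{-l}H^{BM}_l(Z)$. For compact $Z$ this is dual to \cite[8.2.4 and 8.2.5]{Del74}. In general one passes to a compactification $\bar Z$: the map $H_l(\bar Z)\to H_l^{BM}(Z)$ is onto on $W_{-l}$, since $H_{l-1}(\bar Z\setminus Z)$ has weights $>-l$.
\end{itemize}

The next lemma is contained in \cite[Section 2]{GK}.

\begin{lmm}\label{weights}
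For $k>0$ we have $W_kH^k(U)=0$, and $W_{k+1}H^k(U)$ lies in the span of the linking classes.
\end{lmm}

\begin{proof}
Alexander duality gives $H^k(U)\cong H^{k+1}(V,U)\cong H^{BM}_{2N-k-1}(D)(-N)$, the first map being $\delta$. So by (d) we have $W_kH^k(U)=0$, and $W_{k+1}H^k(U)$ goes into the image of $p_*$. The Thom class of $\widetilde D$ in $V\times Y$ is $\ev^*(u)$. Hence every element of $H^{BM}_*(\widetilde D)$ is dual to a class $\ev^*(u)\smile(1\times v)$ with $v\in H^*(Y)$. Under duality, $p_*$ restricts this class to $(V\times Y,U\times Y)$ and integrates it over $Y$. The result is $\pm\ev^*(u)/y=\pm\delta\Lk(y)$, where $y=v\frown[Y]$.
\end{proof}

\begin{lmm}\label{finite}
If $O^*$ is non-zero in degree $\dim G$, then all stabilisers $G_s$, $s\in U$, are finite.
\end{lmm}

\begin{proof}
An orbit of minimal dimension is closed in $U$. It is thus a smooth affine variety, so its cohomology vanishes in degrees above its dimension \cite{AF59}. Some orbit map factors through this orbit, which must therefore have dimension $\dim G$.
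\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A} the ring $\Lambda^*$ is generated by the integral classes $O^*(\Lk(y))$. This gives the first assertion and $(1)\Rightarrow(4)$. The implication $(2)\Rightarrow(4)$ is trivial.

Assume (4). Morphisms of mixed Hodge structures are strict, so by (c) the map
$$O^*\colon W_{k+1}H^k(U)\to P^k$$
is onto for all $k>0$. By Lemma~\ref{weights} the algebra $\Lambda^*\otimes\Q$ contains $P^*$, which proves (1). The displayed map is a surjection of polarisable pure Hodge structures, so it has a section. By (a) these sections extend to a map $\theta\colon H^*(G)\to H^*(U)$ of rings and mixed Hodge structures with $O^*\circ\theta=\id$. This proves (2).

Both (3) and (4) imply that the stabilisers are finite, the latter by Lemma~\ref{finite}. Then all orbits have the same dimension, so they are closed and the quotient $\pi\colon U\to U/G$ is geometric. Moreover, $H^*(U/G)\cong H^*_G(U)$, since Luna's slice theorem \cite{Luna73} reduces this locally to the case of a finite group. The bundle $G\to EG\times U\to U_{hG}$ therefore has a spectral sequence
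$$E_2=H^*(U/G)\otimes H^*(G)\Rightarrow H^*(U),$$
in which the restriction to the fibre is $O^*$. If (4) holds, then $z\otimes v\mapsto\theta(z)\pi^*(v)$ is bijective by the Leray--Hirsch theorem, and it respects all three structures in (3). If (3) holds, then $\dim E_2=\dim H^*(U)$. So the spectral sequence degenerates, which gives (4).
\end{proof}

\subsection{Automorphism groups}\label{secaut}

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{A} the image of $O^*$ in $H^{\dim G}(G,\Z)\cong\Z$ contains $m\Z$. So $G_s$ is finite by Lemma~\ref{finite}, and it lies in a maximal compact subgroup $K\simeq G$. The restriction of $O$ to $K$ factors through $K\to K/G_s$, a covering of closed oriented manifolds of degree $|G_s|$. Hence the image of $O^*$ is contained in $|G_s|\Z$. This proves part~1.

For part~2, let $f$ be an irreducible equation of the cone $D$. It is homogeneous, and it is $G$-invariant because $G$ has no non-trivial characters. If $g$ preserves the zero locus of $s$, then $gs=\lambda(g)s$ for a scalar $\lambda(g)$, and $f(gs)=f(s)\neq0$ gives $\lambda(g)^{\deg f}=1$. The kernel of $\lambda$ is $G_s$. So the order of the group in question divides $m\deg f$, and it suffices to show that $\deg f$ divides $\langle c_n(F),[X]\rangle$.

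To see this, apply Theorem~\ref{A} to the group $\Co^*$ acting on $E$ by scalars. Here $e_{\Co^*}(F)=\sum_{i\geq1}t^ic_{n+1-i}(F)$, where $t$ generates $H^2(B\Co^*,\Z)$. So $\Lk([X])$ pulls back to $\langle c_n(F),[X]\rangle$ times a generator of $H^1(\Co^*,\Z)$. On the other hand, $H^1(U,\Z)$ is generated by the winding number of $f$, which pulls back to $\deg f$ times a generator.
\end{proof}

\begin{rmk}
The assumption that the jets generate $F$ was used only for $(4)\Rightarrow(1)$ in Theorem~\ref{B} and for part~2 of Theorem~\ref{C}. Also, if $D\neq V$ is equidimensional and $\langle c_n(F),[Y]\rangle\neq0$, then $D$ is a hypersurface. Indeed, otherwise a general plane through $0\in V$ would meet $D$ only at $0$ and would give a trivial subbundle of $F$ of rank~$2$, forcing $c_n(F)=0$. So the above arguments cover \cite[Theorem 3.3.1]{GK} and its higher rank version as well.
\end{rmk}

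\section{Examples}\label{secex}

In Section~\ref{secproj} we recover the theorem of Peters and Steenbrink. In Section~\ref{secquadric} we explain the wording of condition~3 in Theorem~\ref{B}.

\subsection{Projective spaces}\label{secproj}
Let $G=GL_{n+1}(\Co)$, $X=\PP^n(\Co)$ and $E=\Oh(d)$, $d\geq1$. Partial derivatives identify $F$ with $\Oh(d-1)\otimes(\Co^{n+1})^*$. Let $\xi$ be the equivariant first Chern class of $\Oh(1)$, and let $c_i\in H^{2i}(BG,\Z)$ be the universal Chern classes. Then
$$e_G(F)=\sum_{i=0}^{n+1}(-1)^i(d-1)^{n+1-i}\beta^*(c_i)\xi^{n+1-i}\qquad\text{and}\qquad\sum_{i=0}^{n+1}\beta^*(c_i)\xi^{n+1-i}=0.$$
Subtracting $(d-1)^{n+1}$ times the second sum from the first removes the term $i=0$. So Theorem~\ref{A} gives
$$O^*\big(\Lk([\PP^{n+1-i}(\Co)])\big)=\big((-1)^i(d-1)^{n+1-i}-(d-1)^{n+1}\big)\,\bar\gamma(c_i),\qquad i=1,\ldots,n+1,$$
in agreement with \cite[Section 4.2.1]{GK}. The classes $\bar\gamma(c_i)$ generate $H^*(G,\Q)$. For $d\geq3$ all the coefficients are non-zero, and \eqref{division} follows from Theorem~\ref{B}.

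\subsection{The quadric surface}\label{secquadric}
Let $G=SL_2(\Co)$ act diagonally on $X=\PP^1(\Co)\times\PP^1(\Co)$, and let $E=\Oh(1,1)$. This bundle is very ample, so the jets of its sections generate $F$. As a $G$-module, $V$ is the space of $2\times2$ matrices under conjugation, and $D$ is the hypersurface $\{\det=0\}$. Thus $U=GL_2(\Co)$, and the trace and the determinant identify the categorical quotient $U/G$ with $\Co\times\Co^*$.

There is an isomorphism of varieties $U\cong G\times\Co^*$ whose second component is the determinant. So the K\"unneth formula gives an isomorphism \eqref{division} of rings, mixed Hodge structures and $H^*(U/G,\Q)$-modules. However, $G$ fixes the identity matrix, so $O^*$ vanishes in positive degrees. An isomorphism \eqref{division} for the categorical quotient therefore implies neither the finiteness of the stabilisers nor conditions 1, 2 and~4 of Theorem~\ref{B}.

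\end{document}
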